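# The Sample Complexity of Perfect Phylogeny Mixture Deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulk sequencing of a tumor measures mixtures of its clones, and perfect phylogeny mixture deconvolution asks for the tree and the proportions behind these mixtures. The problem is NP-complete and often has many solutions, although simulations show the ambiguity fading as samples are added. We determine how many samples remove it when clone abundances are random and independent. For a tree with $N$ clones and maximum degree $\Delta$, the solution is unique with high probability after $O(\Delta\log(2N/\Delta)/\log\Delta)$ samples, and no method can succeed on all such trees with a smaller order. When $\Delta$ and $N/\Delta$ both grow, the threshold is sharp, with leading constant 2. These results extend to multi-state characters with unknown state trees, with a suitable notion of degree. For a uniformly random two-state tree the threshold is $(\frac12+o(1))(\log N/\log\log N)^2$. For identically distributed abundances we give a polynomial-time algorithm that recovers the clones from $O(\Delta\log N)$ samples, for any number of states. With two-state characters and $R\ge N$ reads per locus it needs $O((\Delta+N^2/R)\log N)$ samples, which is optimal for bounded degree.

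## 1 Introduction

The cells of a tumor descend from one founder and fall into genetically distinct *clones*. A bulk sample contains these clones in unknown proportions, so sequencing reveals only how frequent each mutation is. The standard model assumes that the clones form a *perfect phylogeny*, in which each state of each character arises once. For two-state characters, the trees that explain the frequencies are those satisfying a sum condition at every vertex [5,8,12]. El-Kebir, Satas, Oesper and Raphael [6] extended this characterization to multi-state characters and named the resulting problem the Perfect Phylogeny Mixture Deconvolution Problem (PPMDP). They proved it NP-complete already for two samples. They also gave an enumeration algorithm for *cladistic* characters, whose state trees are known, and left an algorithm for the general case to future work.

The question behind [6] is whether the mixtures determine the tree at all. In their simulations with six characters, the average number of solutions fell from 34,586 with two samples to 7 with ten. They also found that adding samples helped more than adding sequencing depth.

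Later work studied this ambiguity further. Qi, Pradhan and El-Kebir [13] proved that counting solutions is #P-complete and bounded the count for a given instance. Sundermann et al. [17] compute in polynomial time some of the ancestral relations common to all solutions. Closest to our setting, Marangola, Sheikholeslami and Bento [10] study random ensembles of instances. They bound the ambiguity from below, and bound it from above for trees near the true one under extra temporal constraints. Practical methods now handle large trees [9,16,19], but we know of no guarantee on the number of samples that they, or any other method, need.

One can also ignore the tree and treat the clones as the vertices of an unknown simplex [1,11]. This takes at least as many samples as there are clones.

**Contributions.** We determine the sample complexity of the PPMDP under random mixing. Below, $\Delta$ bounds the *width* of the tree, which for two-state characters is its maximum degree.

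1. For every tree, $O(\Delta\log(2N/\Delta)/\log\Delta)$ samples exclude all other solutions, whatever their degrees and state trees (Theorem 1). Thus $O(\log N)$ samples suffice for bounded width, and $O(N/\log N)$ always suffice.
2. For any fixed number of states this bound is optimal, including the leading constant 2 when $\Delta$ and $N/\Delta$ grow (Theorem 2). We also find the sharp threshold for a uniformly random tree (Theorem 3).
3. A polynomial-time algorithm solves the general multi-state problem from $O(\Delta\log N)$ identically distributed samples and tolerates read noise (Theorem 4). For two-state trees of bounded degree, its trade-off between samples and depth is optimal (Proposition 2).

The threshold has the same form as that of sparse regression with binary coefficients [7,14], where the children of a vertex play the role of the sparse support. We do not use those results. Here the regressors are nested, and a competing tree may have arbitrarily large degrees. Our main new tool, Lemma 2, shows that every wrong solution nevertheless contains one vertex that has a short description and is improbable.

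## 2 The Deconvolution Problem with Random Samples

There are $n$ characters, each with states $0,\dots,k-1$, where $k\ge2$. Put $N=n(k-1)+1$. A *pair* $(c,i)$ consists of a character and a state, so there are $nk\le 2N$ pairs. Logarithms are natural. The letters $C$ and $\gamma$ denote large and small positive constants that may change from line to line.

**Definition 1.** A *complete perfect phylogeny* is a tree $T$ on a set $V\subseteq\{0,\dots,k-1\}^n$ of $N$ *clones*, rooted at the zero vector, such that adjacent clones differ in exactly one character and every *region* $V_{c,i}=\{y\in V:y_c=i\}$ is nonempty and connected.

These are the $n,k$-complete trees of [6]. An edge on which $c$ changes is a *$c$-edge*. Contracting the regions of $c$ gives its *state tree*, so there are exactly $k-1$ such edges.

Each sample $p\in\{1,\dots,m\}$ has *usages* $u_{p,y}\ge0$ that sum to 1 over $y\in V$. The observed frequencies are
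$$f_{p,(c,i)}=\sum_{y\in V_{c,i}}u_{p,y}.$$

**Problem 1 (PPMDP [6]).** Given the frequencies, find a complete perfect phylogeny and usages that produce them. In the cladistic version the state trees are prescribed.

We say that the solution is *unique* if all solutions have the same clones and usages. If $k=2$ or the state trees are prescribed, the clones determine the tree. Otherwise no data can determine more than the clones. For example, with one character the paths $0\to1\to2$ and $0\to2\to1$ have the same clones.

**Definition 2.** For $y\in V$, let $E(y)$ be the set of pairs $(c,i)$ whose region lies in a component of $T-y$ that is joined to $y$ by a $c$-edge. The *width* of $T$ is $\max_y|E(y)|$.

We have $\deg(y)\le|E(y)|\le(k-1)\deg(y)$, and a leaf has $|E(y)|=k-1$.

A cladistic instance has a standard *binary encoding*. Replace each pair $(c,i)$ with $i\ne0$ by the two-state character "the state of $c$ is $i$ or a descendant of $i$ in the state tree". The tree is unchanged, and the new frequencies are sums of the old ones. In the cladistic case our upper bounds therefore hold with maximum degree in place of width.

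**Sampling model.** The abundances $X_{p,y}\ge0$ are independent, and $u_{p,y}=X_{p,y}/\sum_zX_{p,z}$. If the denominator vanishes, we set $u_{p,y}=1/N$. For fixed $\beta,\theta>0$ and a fixed positive function $\eta$, every abundance satisfies
$$\mathbb E\,e^{X/\beta}\le2,\qquad \mathbb P(X\ge1)\ge\theta,\qquad \mathbb P(X\le t)\ge\eta(t)\quad\text{for all }t>0. \tag{A}$$

The laws may vary with the clone and the sample. The model includes Dirichlet usages with parameters in any fixed compact subset of $(0,\infty)$, and versions in which clones are absent from samples with constant probability. We call the samples *uniform* if the abundances are standard exponentials, so that the usages are uniform on the simplex.

The last condition in (A) cannot be dropped. If $k=2$ and all abundances lie in $[1,2]$, then any two leaves can exchange parents, however large $m$ is.

## 3 Combinatorial Structure of Alternative Solutions

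This section is deterministic. All proofs are in the Supplementary Methods.

Call a function on $\{0,\dots,k-1\}^n$ *additive* if it has the form $z\mapsto\sum_cg_c(z_c)$. The additive functions form a space of dimension $N$. For $y\in V$ define
$$\ell_y(z)=1-\bigl|\{c:(c,z_c)\in E(y)\}\bigr|.$$

**Lemma 1.**

(i) $\ell_y(y)=1$, and $\ell_y(z)=0$ for $z\in V\setminus\{y\}$. Hence every additive function $g$ equals $\sum_yg(y)\ell_y$, and
$$u_{p,y}=1-\sum_{(c,i)\in E(y)}f_{p,(c,i)}. \tag{1}$$

(ii) Every pair lies in exactly $k-1$ of the sets $E(y)$.

(iii) The sets $E(y)$ depend only on $V$.

Equation (1) is an unrooted form of the usage formula of [6, Lemma 1].

Let $T'$ be a second complete perfect phylogeny, with clones $V'$, sets $E'(x)$ and functions $\ell'_x$. Define the $V'\times V$ matrix
$$M_{x,y}=\ell'_x(y).$$
Its entries are integers between $1-n$ and $1$, and row $x$ is determined by $E'(x)$ and $V$. By (1), if $T'$ produces the same frequencies as $T$, then its usages in sample $p$ are $Mu_p$. In particular $Mu_p\ge0$.

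To measure how long a description of a row is, we give each pair a *price* $\pi(c,i)\ge0$. We write $\pi(E)$ for the total price of a set of pairs and $\pi_{\max}$ for the largest price.

**Lemma 2.** Let $V'\neq V$, let $0<a\le b$, and let $w\in[a,b]^V$ satisfy $Mw\ge0$. Put
$$P=\max_{y\in V}\pi(E(y))+\frac ba(k-1)\pi_{\max}. \tag{2}$$
For every $\varepsilon\in(0,1]$ there is a clone $x\in V'$ such that row $x$ of $M$ has a negative entry and
$$(Mw)_x\le 2b/\varepsilon,\qquad \pi(E'(x))\le(1+\varepsilon)P.$$

The bound $P$ involves only the true tree. A union bound over all competing trees can therefore be replaced by one over single cheap rows.

## 4 The Number of Samples

### 4.1 Uniqueness

A row with a negative entry is unlikely to be both nonnegative in every sample and small on average. Combining this with Lemma 2 gives a bound for each individual tree.

**Proposition 1.** Assume (A), and let $P$ be given by (2) with $a=\theta/2$ and $b=2\beta$. For every $\varepsilon\in(0,1]$ there are $C,\gamma>0$, depending only on $\varepsilon,\beta,\theta,\eta$, such that for every $T$, all prices $\pi$ and every $\tau\ge1$,
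$$\mathbb P(\text{not unique})\le 3N^{C\tau}e^{-\gamma m}+\exp\Bigl((1+\varepsilon)P+\sum_{(c,i)}e^{-\pi(c,i)}\Bigr)\,\tau^{-m/2}.$$

Constant prices give our main upper bound.

**Theorem 1.** Assume (A), and let $T$ have width at most $\Delta$, where $2\le\Delta\le N$.

(a) There are $C,\gamma>0$, depending only on $\beta,\theta,\eta$, such that the solution is unique with probability at least $1-e^{-\gamma m}$ whenever
$$m\ge C\,\frac{\Delta\log(2N/\Delta)}{\log\Delta}.$$

(b) Fix $k$ and $\varepsilon>0$, and let $\Delta\to\infty$ and $N/\Delta\to\infty$. The solution is unique with probability tending to 1 whenever
$$m\ge(2+\varepsilon)\,\frac{\Delta\log(N/\Delta)}{\log\Delta}.$$

### 4.2 Ambiguity

The obstruction to uniqueness is a collection of vertices that can trade leaves. A sample fixes the total usage of the $d$ leaves at such a vertex only up to the usage of the vertex itself. It therefore carries about $\frac12\log d$ units of information per vertex. A counting argument turns this into a matching lower bound.

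**Theorem 2.** Fix $k$ and $\varepsilon\in(0,1)$. Let the samples be uniform, let $2k\le\Delta\le N$, and let $N\to\infty$. There are a constant $\gamma>0$ and a family $\mathcal T$ of trees of width at most $\Delta$, with common state trees and distinct clone sets, for which the following holds. Suppose that either

(a) $m\le\gamma\,\Delta\log(2N/\Delta)/\log\Delta$, or

(b) $\Delta\to\infty$, $N/\Delta\to\infty$ and $m\le(2-\varepsilon)\Delta\log(N/\Delta)/\log\Delta$.

Then for every $T\in\mathcal T$, with probability tending to 1, at least $\exp(\gamma N\log(2N/\Delta))$ members of $\mathcal T$ are solutions. If $T$ is drawn uniformly from $\mathcal T$, every estimator finds $T$ with probability $o(1)$.

In the regime of (b), the number of solutions thus falls from superexponential to one as $m$ crosses the threshold.

### 4.3 Random Trees

Most vertices of a random tree have small degree, yet logarithmically many samples are not enough. The threshold is set by about $\sqrt N$ vertices whose degree is half the maximum. For the upper bound we use prices that depend on the degrees.

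**Theorem 3.** Let $k=2$, let $T$ be uniformly random among all complete perfect phylogenies, and let the samples be uniform. Put
$$m^*=\frac12\Bigl(\frac{\log N}{\log\log N}\Bigr)^2$$
and fix $\varepsilon>0$. If $m\ge(1+\varepsilon)m^*$, the solution is unique with probability $1-o(1)$. If $m\le(1-\varepsilon)m^*$, every estimator finds $T$ with probability $o(1)$.

## 5 Algorithm for the PPMDP

In this section the abundances have one common law, with positive variance and finite fourth moment. We do not need (A), and the algorithm does not know the law.

We also allow errors in the frequencies. At *depth* $R$ we observe, for each sample $p$ and character $c$, $R$ independent reads, each showing state $i$ with probability $f_{p,(c,i)}$. The value $R=\infty$ means exact frequencies.

The algorithm repeatedly removes a clone that has a state shared by no other remaining clone. This is simplicial elimination in the chordal-graph view of perfect phylogeny [3]. The neighbors of that clone are found by correlation tests, as in matching pursuit [18].

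We maintain a forest of removed clones. Each is known only through a pair, its *label*. Pairs not yet used as labels are *open*. Let $Q$ be the set of remaining clones.

**Invariant 1.** There is a complete perfect phylogeny $T^*$ on $V$ in which $Q$ is connected and the trees of the forest are the components of $T^*-Q$, each rooted at its vertex adjacent to $Q$. A removed clone $z$ has label $(c,z_c)$, where the first edge from $z$ towards $Q$ is a $c$-edge.

For a tree $W$ of the forest, let $D_{W,c}$ be the set of states $j$ such that $(c,j)$ is a label in $W$. The *$c$-part* $W^c$ consists of the vertices of $W$ with no label of character $c$ on their path to the root of $W$, ends included. If the root of $W$ has a label of character $e$, the invariant gives
$$W=\{z\in V:z_e\in D_{W,e}\},\qquad W\setminus W^c=\{z\in V:z_c\in D_{W,c}\}. \tag{3}$$
So we know $|W^c|$, and the usage of $W^c$ is a difference of two sums of input frequencies.

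For $A\subseteq V$ write $\varphi_p(A)=N\sum_{y\in A}u_{p,y}$. Split the reads into two halves of $\lfloor R/2\rfloor$ reads. Using (3), these give two estimates $\hat\varphi_p$ and $\tilde\varphi_p$ for each set below. Split the samples into $2\lceil15\log N\rceil+1$ groups of equal even size, discarding any that are left over. We use two median-of-means statistics.

- $\mathrm{Size}(r)$ is the median, over the groups, of the group average of $\hat\varphi_p(r)$.
- $\mathrm{Test}(r,A)$ is the median, over the groups, of the average of $\frac12(\hat Y_p-\hat Y_q)(\tilde Z_p-\tilde Z_q)$ over a fixed pairing $\{p,q\}$ of the samples in the group. Here $\hat Y_p=4\hat\varphi_p(r)-\hat\varphi_p(A)$ and $\tilde Z_p=\tilde\varphi_p(A)$.

The residual set $r$ below is stored only through its estimated usages.

**Procedure Try$(c,i)$**

1. Set $r\leftarrow V_{c,i}$ and $J\leftarrow\emptyset$.
2. Scan the trees $W$ with $1\le|W^c|\le N/2$ in order of nonincreasing $|W^c|$, breaking ties by root label. For each of them:
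   - If $\mathrm{Size}(r)>\min\{0.6N,\ 1.1(1+\Delta|W^c|)\}$, reject.
   - If $\mathrm{Test}(r,W^c)>0$, subtract $W^c$ from $r$ and add $W$ to $J$.
3. Accept if $\mathrm{Size}(r)<1.5$ and $1+\sum_{W\in J}|W^c|\le N/2$. Otherwise reject.

**Algorithm Peel$(\Delta)$**

1. If state trees are given, pass to the binary encoding. Start with the empty forest.
2. Repeat $N-1$ times. Among the open pairs of characters with at least two open states, take the lexicographically first pair $(c,i)$ that Try accepts, and fail if there is none. Create a vertex labeled $(c,i)$ whose children are the roots of the trees in $J$.
3. Create a last clone from the one open state of each character, and attach all trees to it. Read off the other clones from the labels, and root the result at the zero vector.

**Theorem 4.** Let $T$ have width at most $\Delta$. Suppose that either

(i) $R\ge N^2$, or

(ii) $R\ge N$, and $k=2$ or the state trees are given.

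There is a constant $C$, depending only on the law of the abundances, such that if
$$m\ge C\Bigl(\Delta+\frac{N^2}{R}\Bigr)\log N,$$
then with probability at least $1-1/N$, Peel outputs a complete perfect phylogeny with clone set $V$. In case (ii) this tree is $T$. The algorithm uses $O(N^3m)$ arithmetic operations.

With exact frequencies, (1) then gives the usages. Neither $C$ nor the exponent of the running time depends on $k$, although perfect phylogeny with unbounded $k$ is NP-complete even without mixing [2].

The dependence on depth cannot be improved.

**Proposition 2.** Let $k=2$, let the samples be uniform, and let $N$ be large. If $mR\le\gamma N^2\log N$ for a small absolute constant $\gamma$, then every estimator fails with probability at least $1/2$ on some path $T$.

For uniform samples, two-state trees of degree at most a fixed $\Delta\ge4$, and $R\ge N$, the sample complexity is therefore
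$$\Theta\bigl((1+N^2/R)\log N\bigr).$$
Up to depth of order $N^2$, only the product $mR$ matters. Beyond that depth, more reads save at most a constant factor in the number of samples. This is consistent with the simulations of [6].

## 6 Discussion

Under random mixing, the worst-case number of samples needed to deconvolve a perfect phylogeny is governed by how strongly the tree branches. It grows only logarithmically with the number of clones. With a further factor of about $\log\Delta$ in samples, for $\Delta\le\sqrt N$, the problem also becomes computationally easy.

Several questions remain. We have not determined the leading constant for fixed $\Delta$. We do not know whether the factor $\log\Delta$ is necessary for efficient algorithms; a similar gap is conjectured in sparse regression [7]. Our model also assumes independent abundances and reads that report states directly. Spatial or temporal dependence between samples, and the indirect measurement of copy-number states in [6], would need further work.

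## A Supplementary Methods

### A.1 Combinatorial Structure

**Proof of Lemma 1.** (i) No region containing $y$ lies in a component of $T-y$, so $\ell_y(y)=1$.

Let $z\ne y$ lie in the component $K$ of $T-y$, joined to $y$ by a $c$-edge. The region $V_{c,z_c}$ is connected and does not contain this edge, so it lies in $K$. Thus $(c,z_c)\in E(y)$. For $e\ne c$, the region $V_{e,z_e}$ meets $K$, so it does not lie in a component joined by an $e$-edge. Hence $\ell_y(z)=0$.

The $N$ additive functions $\ell_y$ are therefore independent. They form the basis dual to evaluation on $V$. Expanding $u_{p,y}=\sum_zu_{p,z}\ell_y(z)$ gives (1).

(ii) Orient every edge not contained in $V_{c,i}$ away from that region. Each vertex outside the region is entered by exactly one edge, and $(c,i)\in E(y)$ exactly when the edge entering $y$ is a $c$-edge. There are $k-1$ such edges.

(iii) By (i), $V$ determines $\ell_y$. Moreover, $(c,i)\in E(y)$ exactly when $\ell_y$ vanishes at the vector obtained from $y$ by setting character $c$ to $i$. ∎

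**Proof of Lemma 2.** By Lemma 1, $\ell'_x=\sum_yM_{x,y}\ell_y$. So $M$ is a change of basis and is invertible. Its columns sum to 1, because $\sum_x\ell'_x=1$. Since $\det M\neq0$, there is a bijection $\sigma:V'\to V$ with $M_{x,\sigma(x)}\ne0$ for all $x$.

Let $\mathcal M$ be the set of rows with a negative entry. Any other row $x$ is the indicator of a set $Y_x\subseteq V$ that contains $\sigma(x)$. Put
$$q=\sum_{x\notin\mathcal M}(|Y_x|-1).$$

*Weights.* The column sums give $\sum_x(Mw)_x=\sum_xw_{\sigma(x)}$. For $x\notin\mathcal M$ we have $(Mw)_x\ge w_{\sigma(x)}+a(|Y_x|-1)$. Hence
$$\sum_{x\in\mathcal M}(Mw)_x+aq\le b|\mathcal M|. \tag{4}$$

If $\mathcal M$ were empty, then $q=0$ and $\ell'_x=\ell_{\sigma(x)}$ for all $x$. Lemma 1(i) would give $g(x)=g(\sigma(x))$ for every additive $g$, and so $V'=V$. Thus $\mathcal M\ne\emptyset$. Since $Mw\ge0$, (4) shows that $q\le(b/a)|\mathcal M|$ and that the average of $(Mw)_x$ over $\mathcal M$ is at most $b$.

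*Prices.* Let $x\notin\mathcal M$. The identity $\ell'_x=\sum_{y\in Y_x}\ell_y$ says that, for all $z$,
$$\sum_c\Bigl(\sum_{y\in Y_x}\mathbf 1[(c,z_c)\in E(y)]-\mathbf 1[(c,z_c)\in E'(x)]\Bigr)=|Y_x|-1.$$
Varying one coordinate of $z$ at a time shows that the bracket for $c$ is an integer constant $t_c$. Taking $z_c=x_c$ gives $t_c\ge0$, because $(c,x_c)\notin E'(x)$. So $t_c=0$ for all but at most $|Y_x|-1$ characters.

When $t_c=0$, every pair of character $c$ in $E(\sigma(x))$ also lies in $E'(x)$. Each remaining character contributes at most $k-1$ pairs to $E(\sigma(x))$. Therefore
$$\pi(E'(x))\ge\pi(E(\sigma(x)))-(|Y_x|-1)(k-1)\pi_{\max}.$$

By Lemma 1(ii), $\sum_{x\in V'}\pi(E'(x))=\sum_{y\in V}\pi(E(y))$. Subtracting the rows outside $\mathcal M$ gives
$$\sum_{x\in\mathcal M}\pi(E'(x))\le\sum_{x\in\mathcal M}\pi(E(\sigma(x)))+q(k-1)\pi_{\max}\le P|\mathcal M|.$$

*Conclusion.* By Markov's inequality, the fraction of $\mathcal M$ with price above $(1+\varepsilon)P$ is less than $1/(1+\varepsilon)$. The fraction with $(Mw)_x>2b/\varepsilon$ is less than $\varepsilon/2\le\varepsilon/(1+\varepsilon)$. Some row of $\mathcal M$ belongs to neither set. ∎

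### A.2 Uniqueness

For a random variable $\xi$, let $\mathcal Q(\xi)$ be the supremum of $\mathbb P(\xi\in I)$ over closed intervals $I$ of length $1/3$. We use the Kolmogorov–Rogozin inequality [15]: for independent $\xi_j$ and an absolute constant $C$,
$$\mathcal Q\Bigl(\sum_j\xi_j\Bigr)\le C\Bigl(\sum_j(1-\mathcal Q(\xi_j))\Bigr)^{-1/2}.$$

**Lemma 3.** Assume (A) and let $L>0$. There are $B\ge1$ and $\rho<1$, depending only on $L,\theta,\eta$, with the following property. Let $v\in\mathbb Z^V$ have all entries at most 1, at least one negative entry, and $s$ nonzero entries. Put $Z_p=\sum_yv_yX_{p,y}$. Then
$$\mathbb P\Bigl(Z_p\ge0\text{ for all }p,\ \ \sum_pZ_p\le Lm\Bigr)\le\min\{\rho,\ B/\sqrt s\}^m.$$

*Proof.* Let $v_y\ne0$. The values of $v_yX_{p,y}$ on the events $\{X_{p,y}\le1/3\}$ and $\{X_{p,y}\ge1\}$ are at least $2/3$ apart. So $1-\mathcal Q(v_yX_{p,y})\ge\min\{\theta,\eta(1/3)\}$, and hence $\mathcal Q(Z_p)\le C/\sqrt s$. Summing over consecutive intervals of length $1/3$ gives
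$$\mathbb E\bigl[e^{1-Z_p/L}\mathbf 1[Z_p\ge0]\bigr]\le B/\sqrt s$$
for a suitable $B\ge1$. The indicator of the event in the lemma is at most $\prod_pe^{1-Z_p/L}\mathbf 1[Z_p\ge0]$. Its probability is therefore at most $(B/\sqrt s)^m$, which is at most $2^{-m}$ if $s\ge4B^2$.

Now let $s<4B^2$. Then $Z_p<0$ whenever one abundance with a negative coefficient is at least 1 and all those with coefficient $+1$ are at most $1/(4B^2)$. This has probability at least $\delta=\theta\,\eta(1/(4B^2))^{4B^2}$. Take $\rho=\max\{1/2,1-\delta\}$. ∎

**Proof of Proposition 1.** Let $w_y=\frac1m\sum_pX_{p,y}$. By (A), $\mathbb P(w_y>2\beta)\le2^me^{-2m}$. By Hoeffding's inequality for the indicators of $X_{p,y}\ge1$, we have $\mathbb P(w_y<\theta/2)\le e^{-\theta^2m/2}$. So $w\in[a,b]^V$ except with probability $2Ne^{-\gamma m}$.

Suppose that $w\in[a,b]^V$ and the solution is not unique. By Lemma 1 the clones determine the usages, so some solution $T'$ has $V'\ne V$. Then $MX_p\ge0$ for all $p$, and hence $Mw\ge0$. Lemma 2 gives a row $v$ for which the event of Lemma 3 holds with $L=2b/\varepsilon$. This row is determined by a set $E$ of pairs with $\pi(E)\le(1+\varepsilon)P$. We take a union bound over two kinds of rows.

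First consider rows with at most $B^2\tau$ nonzero entries. An entry takes one of $n+1\le N$ values, so there are at most $N^{2B^2\tau}$ such rows. Each contributes at most $\rho^m$.

Every other row contributes at most $\tau^{-m/2}$. The number of sets $E$ with $\pi(E)\le H$ is at most
$$\sum_Ee^{H-\pi(E)}=e^H\prod_{(c,i)}\bigl(1+e^{-\pi(c,i)}\bigr)\le\exp\Bigl(H+\sum_{(c,i)}e^{-\pi(c,i)}\Bigr).$$
Taking $H=(1+\varepsilon)P$ and adding the three terms proves the claim. ∎

**Proof of Theorem 1.** Give every pair the price $\Lambda=\log(2N/\Delta)\ge\log2$. Then
$$\sum_{(c,i)} e^{-\pi(c,i)}\le\Delta,\qquad P\le\Bigl(\Delta+\frac ba(k-1)\Bigr)\Lambda.$$
Apply Proposition 1 with a parameter $\varepsilon'$ and with $\tau=\Delta^{1-\varepsilon'}$. Since $\log N\le\Lambda+\log\Delta\le\Lambda\log_2(2\Delta)$,
$$\frac{\tau\log N}{\Delta\Lambda/\log\Delta}\le\Delta^{-\varepsilon'}\log\Delta\,\log_2(2\Delta). \tag{5}$$
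The right side is bounded for $\Delta\ge2$ and tends to 0 as $\Delta\to\infty$.

(a) Take $\varepsilon'=1/2$. A leaf shows that $k-1\le\Delta$, so $P=O(\Delta\Lambda)$. The second term in Proposition 1 is then $\exp(O(\Delta\Lambda)-\frac m4\log\Delta)$. Together with (5), this shows that the sum of the two terms is at most $e^{-\gamma m}$ once $C$ is large enough.

(b) By (5), the first term tends to 0. The second is at most
$$\exp\Bigl((1+\varepsilon'+o(1))\,\Delta\log(N/\Delta)-(1-\varepsilon')\frac m2\log\Delta\Bigr).$$
This tends to 0 if $\varepsilon'$ is small enough in terms of $\varepsilon$. ∎

### A.3 Ambiguity

An *$(h,d)$-system* in $T$ consists of $h\ge2$ vertices, called *hubs*, and $d\ge1$ leaf children of each hub. We require that the edges to these $hd$ leaves change distinct characters, and that all hubs have state 0 in these characters. For $k=2$ both requirements hold automatically.

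Let $\mathcal T$ be the family obtained by redistributing the leaves among the hubs, with $d$ leaves to each. Its members are complete perfect phylogenies with the same state trees and distinct clone sets. Also
$$|\mathcal T|=\frac{(hd)!}{(d!)^h}\ge(h!)^d.$$

**Lemma 4.** Let the samples be uniform, let $z\ge1$, and put
$$\delta=\frac1{mh}+z\,\frac{(4e\sqrt{d+1})^{mh}}{(h!)^d}.$$
If the true tree is uniform in $\mathcal T$, any list of at most $z$ trees computed from the frequencies contains it with probability at most $\delta$. For each fixed true tree in $\mathcal T$, the probability that at most $z$ members of $\mathcal T$ are solutions is at most $\delta$.

*Proof.* Identify the moved leaves across $\mathcal T$ by the characters they change. Let $\xi$ collect all abundances of vertices other than hubs. For $S\in\mathcal T$, let $\lambda^S_{p,v}$ be the total abundance in sample $p$ of the moved leaves that $S$ assigns to hub $v$. If $T$ is the true tree, put $Y_{p,v}=X_{p,v}+\lambda^T_{p,v}$.

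A moved leaf agrees with its hub except in its own character, where every hub has state 0. The frequencies are therefore a function of $(Y,\xi)$, and this function does not depend on $T$. In particular, every $S$ with $\lambda^S\le Y$ is a solution. We allow the list to depend on $(Y,\xi)$.

The $Y_{p,v}$ are independent Gamma variables with mean and variance $d+1$. Let
$$\Omega=\Bigl\{Y\in\mathbb R^{mh}:\sum_{p,v}|Y_{p,v}-d-1|\le2mh\sqrt{d+1}\Bigr\}.$$
Each summand has mean at most $\sqrt{d+1}$ and variance at most $d+1$. Chebyshev's inequality gives $\mathbb P(Y\notin\Omega)\le1/(mh)$. Moreover,
$$\operatorname{vol}\Omega=\frac{(4mh\sqrt{d+1})^{mh}}{(mh)!}\le(4e\sqrt{d+1})^{mh}.$$

Given $\xi$ and $T$, the vector $Y$ is a shifted vector of independent exponentials, so its density is at most 1. Hence
$$\mathbb P(T\in\text{list},\ Y\in\Omega\mid\xi)\le\frac1{|\mathcal T|}\int_\Omega|\text{list}(Y,\xi)|\,dY\le\frac{z\operatorname{vol}\Omega}{|\mathcal T|}.$$
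This proves the first claim.

For the second, use the list $\{S:\lambda^S\le Y\}$ when it has at most $z$ members, and the empty list otherwise. The set $\{S:\lambda^S\le Y\}$ always contains $T$. By symmetry among the leaves, the law of its size does not depend on $T$. ∎

Deleting samples can only add solutions and make estimation harder. In applying Lemma 4 we may thus take $m$ as large as the hypothesis allows, and then $m\to\infty$ in every case below. We record two consequences.

- Since $h!\ge h^{h/2}$, the choice $z=h^{hd/8}$ gives
$$\delta\le\frac1{mh}+h^{-hd/8}\qquad\text{if }m\le\frac{d\log h}{4\log(4e\sqrt{d+1})}. \tag{6}$$
- If $d,h\to\infty$, then $\log h!\sim h\log h$. The choice $z=(h!)^{\varepsilon d/4}$ gives
$$\delta\to0\qquad\text{if }m\le(2-\varepsilon+o(1))\frac{d\log h}{\log d}. \tag{7}$$

**Proof of Theorem 2.** Put $d=\min\{\Delta-k,\lfloor n/2\rfloor-1\}$ and $h=\lfloor n/(d+1)\rfloor\ge2$. Attach a path of $h$ hubs to the root, and give each hub $d$ leaves. Let these $h(d+1)\le n$ vertices introduce state 1 of distinct characters. Introduce all remaining nonzero states along a second path from the root.

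The hubs and their leaves form an $(h,d)$-system. In every member of its family, a hub has $|E(y)|\le(k-1)+1+d\le\Delta$. Every other vertex has degree at most 2, and so has $|E(y)|\le2(k-1)\le\Delta$.

For fixed $k$ we have $d=\Theta(\Delta)$, $hd=\Theta(N)$ and $\log h=\Theta(\log(2N/\Delta))$. So (a) follows from Lemma 4 and (6). In case (b) we have $d\sim\Delta$ and $\log h\sim\log(N/\Delta)$, and we use (7). ∎

### A.4 Random Trees

**Proof of Theorem 3.** Here $T$ is a uniform tree on $N$ labeled vertices with a fixed root. Put $\lambda=\log N/\log\log N$. By Stirling's formula, uniformly for integers $d=\alpha\lambda\ge1$ with $\alpha\le2$,
$$\log(d-1)!=(\alpha+o(1))\log N. \tag{8}$$

*Upper bound.* By the Prüfer code, each degree is distributed as $1+\mathrm{Bin}(N-2,1/N)$. It is therefore at least $d$ with probability at most $1/(d-1)!$. Let $h_d$ be the number of vertices of degree at least $d$, and put
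$$H_d=\frac{N(\log N)^2}{(d-1)!}.$$
By Markov's inequality, with probability $1-o(1)$ we have $h_d\le H_d$ for all $d\le\log N$. Fix such a tree. By (8), its maximum degree is at most $(1+o(1))\lambda$.

For a character $c$, let $d(c)$ be the larger of the two degrees at the ends of the $c$-edge. Give both pairs of $c$ the price $\log H_{d(c)}\ge0$. At most $dh_d$ characters have $d(c)=d$, so
$$\sum_{(c,i)} e^{-\pi(c,i)}=O(\lambda^2)=o(\lambda\log N).$$
Since $H_d$ is nonincreasing in $d$, a vertex $y$ of degree $d=\alpha\lambda$ satisfies
$$\pi(E(y))\le d\log H_d=\alpha(1-\alpha+o(1))\lambda\log N.$$
Also $\pi_{\max}=O(\log N)$. Hence $P\le(\frac14+o(1))\lambda\log N$.

Apply Proposition 1 with a parameter $\varepsilon'$ and $\tau=\lambda^{1-\varepsilon'}$. The first term tends to 0, because $\tau\log N=o(\lambda^2)$. The second is at most
$$\exp\Bigl(\Bigl[(1+\varepsilon'+o(1))\frac{\lambda^2}4-(1-\varepsilon'-o(1))\frac m2\Bigr]\log\log N\Bigr).$$
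For $m\ge(1+\varepsilon)\lambda^2/2$ and small $\varepsilon'$, this tends to 0.

*Lower bound.* Let $d=\lfloor\lambda/2\rfloor$. Let $h$ be the number of non-root vertices that have exactly $d$ children, all of them leaves. For $j\in\{1,2\}$ put $q=j(d+1)$. To count trees with $j$ ordered such vertices, choose their disjoint stars, a tree on the other $N-q$ vertices, and $j$ attachment points. By Cayley's formula, the $j$th factorial moment of $h$ is
$$\frac{(N-1)(N-2)\cdots(N-q)}{(d!)^j}\cdot\frac{(N-q)^{N-q-2+j}}{N^{N-2}}=(1+o(1))\Bigl(\frac{Ne^{-d-1}}{d!}\Bigr)^j.$$
Chebyshev's inequality and (8) give $h=N^{1/2+o(1)}$ with probability $1-o(1)$. In that case $T$ contains an $(h,d)$-system with $2d\log h/\log d\sim m^*$. By Lemma 4 and (7), if $m\le(1-\varepsilon)m^*$, the number $Z$ of solutions tends to infinity in probability.

For any tree, the map from the non-root usages to the frequencies of state 1 is unitriangular. So the likelihood takes one common value on all trees that are solutions and vanishes on the others. The posterior is thus uniform on the solutions, and any estimator succeeds with probability at most $\mathbb E[1/Z]=o(1)$. ∎

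### A.5 Algorithm for the PPMDP

Put $\nu=N^2/R$. We first show that the two statistics are reliable on sets fixed in advance.

**Lemma 5.** Assume the hypotheses of Theorem 4. Fix a forest satisfying Invariant 1 and an open pair $(c,i)$ whose character has at least two open states. Let $r$ be a fixed nonempty set obtained from $V_{c,i}$ by removing some $c$-parts contained in it. Each of the following statements fails with probability at most $N^{-9}$.

(a) $0.9|r|\le\mathrm{Size}(r)\le1.1|r|$.

(b) Let $A$ be a fixed $c$-part of size $s\in[1,N/2]$ that is contained in $r$ or disjoint from it, and suppose that $|r|\le\min\{2N/3,\,2(1+\Delta s)\}$. Then $\mathrm{Test}(r,A)>0$ if and only if $A\subseteq r$.

*Proof.* Scale the abundances to have mean 1. For one sample and $v\in\mathbb R^V$, write $\varphi(v)=N\sum_yv_yu_y$ and $S=\sum_yX_y$.

*Moments of the usages.* The usages are exchangeable and sum to 1. Hence $\mathbb E\varphi(v)=\sum_yv_y$, and for some $\sigma^2\ge0$,
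$$\operatorname{Cov}(\varphi(v),\varphi(v'))=\sigma^2\Bigl(\langle v,v'\rangle-\frac1N\sum_yv_y\sum_yv'_y\Bigr). \tag{9}$$
For two clones $y\ne z$ we have $2\sigma^2=N^2\,\mathbb E(u_y-u_z)^2$. With probability bounded below, $|X_y-X_z|\ge\gamma$ and $X_y+X_z\le C$, while the other abundances sum to at most $2N$. So $\sigma^2\ge\gamma$.

We also have
$$\mathbb E\bigl(\varphi(v)-\mathbb E\varphi(v)\bigr)^4\le C\|v\|_2^4. \tag{10}$$
To see this, subtract a constant from $v$ so that $\sum_yv_y=0$. This does not increase the norm. On the event $S\ge N/2$ we have $|\varphi(v)|\le2|\sum_yv_y(X_y-1)|$, whose fourth moment is at most $C\|v\|_2^4$. The complementary event has probability at most $\exp(-N/(8\,\mathbb EX^2))$, by the lower-tail bound for sums of nonnegative variables. On it, $|\varphi(v)|\le N\|v\|_2$. This proves (10).

*Read noise.* A *block* is a set $\{z\in V:z_e\in D\}$, where $e$ is a character of the original instance. Disjoint blocks of one character merge into a single block, and different characters have independent reads. Given the usages, the sum of the estimates of $\varphi$ over pairwise disjoint blocks with union $B$ is therefore unbiased, with variance at most
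$$3(N/R)\varphi(B)\le3\nu.$$

By (3), the estimate for $r$ is a signed combination of three such sums, and the estimate for $A$ of two. Both have conditional variance at most $C\nu$. In case (ii) the instance has two states and both states of $c$ are open. Then $A$ is a whole tree of the forest and so is a single block. Its estimate has conditional variance at most $3\varphi(A)$.

*The statistics.* For (a), $\hat\varphi_p(r)$ has mean $|r|$ and variance at most $C(|r|+\nu)\le C(1+\nu)|r|^2$.

For (b), put $Y_p=4\varphi_p(r)-\varphi_p(A)$ and $Z_p=\varphi_p(A)$. Let $\zeta=\frac12(\hat Y_p-\hat Y_q)(\tilde Z_p-\tilde Z_q)$. The two halves of the reads are conditionally independent, so (9) gives
$$\mathbb E\zeta=\operatorname{Cov}(Y_p,Z_p)=\sigma^2\Bigl(4|r\cap A|-\frac{4|r|s}N-s+\frac{s^2}N\Bigr).$$
This is at least $\sigma^2s/3$ if $A\subseteq r$, and at most $-\sigma^2s/2$ if $A\cap r=\emptyset$.

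Let $\kappa$ and $\kappa'$ be the conditional variances of the two differences in $\zeta$. Then $\kappa\le C\nu$. In case (i) we have $\kappa'\le C$, and in case (ii) we have $\kappa'\le3(Z_p+Z_q)$. In both cases $\mathbb E\kappa'^2\le Cs^2$. By Cauchy–Schwarz and (10),
$$\mathbb E\zeta^2=\tfrac14\,\mathbb E\bigl[((Y_p-Y_q)^2+\kappa)((Z_p-Z_q)^2+\kappa')\bigr]\le C(|r|+s+\nu)s\le C(\Delta+\nu)s^2.$$

Each group contains at least $C(\Delta+\nu)$ samples, with $C$ as large as we wish. By Chebyshev's inequality, a group average has the accuracy required in (a), or the sign required in (b), with probability at least $0.9$. By Hoeffding's inequality, the median over at least $30\log N$ groups fails with probability at most $e^{-0.32\cdot30\log N}\le N^{-9}$. ∎

**Proof of Theorem 4.** Suppose that Invariant 1 holds. A pair is then open exactly when its region meets $Q$. All vertices of a part $W^c$ have the same state of $c$ as the vertex of $Q$ to which $W$ is attached. So an open region $V_{c,i}$ is the disjoint union of $V_{c,i}\cap Q$ and some $c$-parts, and it is disjoint from all other $c$-parts.

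Call $(c,i)$ *good* if exactly one clone of $Q$ lies in $V_{c,i}$ and $|V_{c,i}|\le N/2$. For a good pair, let $J_{c,i}$ be the set of trees $W$ with $\emptyset\ne W^c\subseteq V_{c,i}$.

*Step 1: a good pair exists if $|Q|\ge2$.* Let $y$ be a leaf of the subtree $Q$, joined to the rest of $Q$ by a $c$-edge. The region $V_{c,y_c}$ lies within $y$ and the trees attached to $y$. The subtree $Q$ has at least two leaves, and their sets of this kind are disjoint. One of the corresponding regions therefore has size at most $N/2$. Note also that the character of a good pair has at least two open states when $|Q|\ge2$.

*Step 2: removing a good pair with $J=J_{c,i}$ preserves the invariant.* Let $y$ be the only clone of $Q$ in $V_{c,i}$. All edges from $y$ to $Q$ are $c$-edges. Choose one of them, $yz$, and replace every other $c$-edge $yz'$ of $T^*$ by $zz'$.

The clones $y$, $z$ and all the $z'$ agree outside $c$ and have distinct states of $c$. So the new graph is again a complete perfect phylogeny, and the existing labels remain correct. In this tree $Q\setminus\{y\}$ is connected and is joined to $y$ by one $c$-edge. The trees still attached to $y$ are those joined to it by an edge of another character. These are exactly the members of $J_{c,i}$.

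*Step 3: Try accepts exactly the good pairs.* Define the *ideal run* of the algorithm as follows. It always removes the first good pair, with $J=J_{c,i}$. Its version of Try scans the same parts in the same order, never stops early, and subtracts exactly those contained in $r$.

The ideal run is determined by $T$ and involves at most $6N^3$ evaluations of the two statistics. By Lemma 5, with probability at least $1-1/N$, conclusion (a) holds for all its residuals and conclusion (b) holds for all its tests that meet the size condition. Assume this event, and assume that the actual forest so far equals the ideal one.

If the actual Try passes the size check for a part of size $s$, then (a) gives $|r|\le\min\{2N/3,\,2(1+\Delta s)\}$. So (b) applies and the test is correct. By induction, Try follows its ideal version until it stops.

If Try accepts, then $|r|=1$ by (a). Hence $V_{c,i}$ contains only one clone of $Q$, we have $J=J_{c,i}$, and $|V_{c,i}|=1+\sum_{W\in J}|W^c|\le N/2$. The pair is good.

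Conversely, let $(c,i)$ be good, and let $y$ be its clone in $Q$. By Lemma 1(iii),
$$|J_{c,i}|\le\deg_{T^*}(y)\le|E(y)|\le\Delta.$$
All parts inside $V_{c,i}$ have size at most $N/2$ and are scanned. When a part of size $s$ is reached, the larger parts inside $V_{c,i}$ have already been subtracted. So $|r|\le\min\{N/2,\,1+\Delta s\}$, and by (a) the size check is passed. At the end $r=\{y\}$, and Try accepts.

*Conclusion.* The actual run equals the ideal run. After $N-1$ rounds, $Q$ is a single clone whose states are the open ones, and the output is $T^*$. In case (ii) the clones determine the tree, so $T^*=T$. There are $N-1$ rounds, each with at most $2N$ calls to Try, and a call takes $O(Nm)$ operations. ∎

**Proof of Proposition 2.** Let $T_0$ be a path with positions $0,\dots,N-1$, rooted at position 0. For $N/3\le j\le2N/3$, let $T_j$ be obtained by exchanging the characters introduced at positions $j$ and $j+1$. Reveal the usages, indexed by position, to the estimator. Their law is the same for all these trees.

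In one sample, put $A=\sum_{l<j}u_l$ and $B=\sum_{l>j}u_l$. The trees $T_j$ and $T_0$ differ only in that two characters exchange the frequencies $B$ and $B+u_j$. The Kullback–Leibler divergence between Bernoulli laws with means $x$ and $x'$ is at most $(x-x')^2/(x'(1-x'))$. So each read of these two characters contributes at most $u_j^2/(AB)$.

This ratio does not depend on the normalization. Computing with independent Gamma variables gives
$$\mathbb E\frac{u_j^2}{AB}=\frac2{(j-1)(N-2-j)}\le\frac C{N^2}.$$
The divergence of the data under $T_j$ from the data under $T_0$ is therefore at most $CmR/N^2$. There are at least $N/4$ trees $T_j$. By Fano's inequality [4], the average success probability over them is at most
$$\frac{CmR/N^2+\log2}{\log(N/4)}.$$
This is below $1/2$ when $\gamma$ is small and $N$ is large. ∎
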